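\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E\,}
\newcommand\VC{\operatorname{VC}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\go{\omega}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}

\begin{document}

\begin{center}
{\LARGE\bf Concentration and Limit Law for the\\[3pt]
VC-Dimension of Random Subsets of Groups}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The VC-dimension $\VC(A)$ of a subset $A$ of a finite group is the largest
size of a set shattered by the translates of $A$. Let the group have order $N$,
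and let $A$ contain each element independently with fixed probability
$p\le1/2$. Rodgers and Sahay proved in 2025 that whp (with high probability)
$\VC(A)=\log_{1/p}N+O(\ln\ln N)$, and asked for sharper concentration and for
limit laws. We first prove that, in every group, $\VC(A)$ is concentrated on
two consecutive values. More precisely, whp $\VC(A)=\floor{x_N+o(1)}$, where
$x_N=\log_2(N/\ln N)$ if $p=1/2$, while $x_N=\log_{1/p}(N/(c_p\ln\ln N))$ with
$c_p=\max_{j\ge3}(j-2)(p/(1-p))^j$ if $p<1/2$. The same holds for random
subsets of a prescribed size. We then find the limit law for $p=1/2$ in groups
with few small subgroups, in particular in all cyclic groups: uniformly in
$d\ge2$ we have $\P(\VC(A)<d)=e^{-\nu_d}+o(1)$, where
$\nu_d=N^{-1}\binom Nd\exp(-2^de^{-N/2^d})$.
\end{abstract}

\section{Introduction}

A family of sets {\it shatters} a finite set $U$ if every subset of $U$ is the
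intersection of $U$ with a member of the family. The {\it VC-dimension} of the
family is the largest size of a shattered set. For a subset $A$ of a finite
group $G$ we write $\VC(A)$ for the VC-dimension of $\{gA:g\in G\}$, that is,
of the family of out-neighbourhoods in the Cayley digraph defined by $A$.

This parameter is used as a measure of complexity in arithmetic regularity
lemmas \cite{afz,cpt}. It also appears in number theory. McDonald, Sahay and
Wyman \cite{msw} conjectured that the quadratic residues modulo a prime $N$
have VC-dimension $(1+o(1))\log_2N$, and they asked what happens when the
residues are replaced by a random set.

The best answer so far is due to Rodgers and Sahay \cite{rs}. Let $|G|=N$, and
put each element in $A$ independently with probability $p\le 1/2$. They proved
that with high probability
\begin{equation}\label{ers}
\bigl|\VC(A)-\log_{1/p}N\bigr|\le10\log_{1/p}\log_{1/p}N .
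\end{equation}
In their concluding section they ask whether $\VC(A)$ has limit laws, and they
suggest that for many groups it is more sharply concentrated than \eqref{ers}
shows. They also ask about random subsets of a fixed size. These are the
problems studied here.

Two older lines of work suggest different answers. If the traces of the
translates on one fixed set $U$ were independent, then shattering $U$ would
essentially mean that level $|U|$ of a trie built on $N$ random strings is
full. The last full level of such a trie is concentrated on two values, by
results of Devroye \cite{devroye} and of Knessl and Szpankowski \cite{ks}. On
the other hand, $\VC(A)$ is a maximum over all sets $U$, however structured,
and such maxima can be very sensitive to the group. Green \cite{green} showed
that the clique number of a random Cayley sum graph has order $\ln N$ in cyclic
groups but order $\ln N\ln\ln N$ in $\mathbb F_2^n$. (For the VC-dimension of
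the binomial random graph, see \cite{abc}.)

We show that the choice of group can affect $\VC(A)$ by at most one. With
$q=1-p$, put
\begin{equation}\label{ex}
x_N=\begin{cases}
\log_2N-\log_2\ln N,& p=1/2,\\[2pt]
\log_{1/p}N-\log_{1/p}(c_p\ln\ln N),& p<1/2,
\end{cases}
\qquad
c_p=\max_{j\in\mathbb Z,\ j\ge3}\,(j-2)\Bigl(\frac pq\Bigr)^j .
\end{equation}
Then with high probability $\VC(A)=\floor{x_N}$, unless $x_N$ is close to an
integer, in which case there are two candidates. Thus the error term in
\eqref{ers} hides a deterministic correction, of order $\ln\ln N$ for $p=1/2$
and of order $\ln\ln\ln N$ otherwise. For cyclic groups and $p=1/2$, the model
relevant to quadratic residues, we also compute the probabilities of the two
candidates.

The main difficulty is that, at the threshold, a given set is shattered with
probability about $e^{-\ln^2N}$. This is far below the additive error of the
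usual Poisson approximations, and we need estimates of this accuracy also for
sets that overlap heavily with their own translates.

Section~\ref{Smain} contains the precise statements. In Section~\ref{Sres} we
bound the probability of shattering from above, by resampling, and in
Section~\ref{Splant} from below, by planting. The two main theorems are derived
from these bounds in Sections~\ref{ST1} and~\ref{ST3}.

\section{Main Results}\label{Smain}

Let $G$ be a group of order $N$, and let $A$ contain each element of $G$
independently with probability $p$. A set and its complement have the same
VC-dimension, so we always assume $0<p\le1/2$. A set $U\subseteq G$ is
shattered if and only if for every $K\subseteq U$ there is $g\in G$ with
$A\cap gU=gK$. We write whp for ``with probability $1-o(1)$ as $N\to\infty$,
uniformly over the groups of order $N$''.

\begin{theorem}\label{T1}
Fix $0<p\le1/2$ and $\eps>0$, and define $x_N$ by \eqref{ex}. Then whp
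\begin{equation*}
\floor{x_N-\eps}\le \VC(A)\le\floor{x_N+\eps}.
\end{equation*}
The same is true if $A$ is uniformly distributed over the subsets of $G$ of a
given size $m=pN+O(1)$.
\end{theorem}

For $p\le1/3$ the maximum in \eqref{ex} is attained at $j=3$, so that
$c_p=(p/q)^3$. Taking first $\eps=1/2$ and then $\eps$ small, we obtain the
following.

\begin{corollary}\label{C2}
Let $k_N=\floor{x_N-1/2}$. Then whp $\VC(A)\in\{k_N,k_N+1\}$. Along any
sequence for which $x_N$ stays bounded away from the integers, whp
$\VC(A)=\floor{x_N}$.
\end{corollary}

Our second theorem describes the passage from one value to the next. Let
\begin{equation*}
\nu_d=\frac1N\binom Nd\exp\bigl(-2^de^{-N/2^d}\bigr).
\end{equation*}

\begin{theorem}\label{T3}
Let $p=1/2$. Consider a sequence of groups, of orders $N\to\infty$, that have
$o(\sqrt N/\ln N)$ subgroups of order at most $\log_2N$. Then
\begin{equation*}
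\sup_{d\ge2}\,\bigl|\P(\VC(A)<d)-e^{-\nu_d}\bigr|\to0 .
\end{equation*}
\end{theorem}

A cyclic group has at most one subgroup of each order, so the theorem covers
all cyclic groups. It also shows that two values are really needed in
Corollary~\ref{C2}. Indeed, let $d$ be large and let $N$ run from $d2^{d-1}$ to
$d2^d$. Then $\ln\nu_d$ moves from a large negative to a large positive value
in steps of size $o(1)$. Hence $\P(\VC(A)<d)$ can be made to converge to any
number in $(0,1)$.

When $p<1/2$, or when $G$ has many small subgroups, we do not determine the
probabilities of the two values for $x_N$ within $o(1)$ of an integer.

\section{Resampling}\label{Sres}

We first fix notation for the rest of the paper. We take $N$ large and
$d=\Theta(\ln N)$, and we put $\ell=\ceil{\ln^2d}$ and $\rho=q/p$. Implicit
constants, and positive constants denoted by $c$, may depend on the fixed
parameters, but never on the group or on the sets considered. Elements of $G$
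are also called {\it sites}, and sites outside $A$ are called {\it holes}.

Let $U_1,\dots,U_r$ be a list of $d$-subsets of $G$, with $r$ fixed. A {\it
window} is a pair $(i,g)$, and its {\it support} is $gU_i$. Two windows {\it
meet} if their supports intersect, and are {\it disjoint} otherwise. Each site
lies in $rd$ windows, and each window meets at most $d^2$ windows $(i,g)$ for
each $i$. Since $\sum_g|gU_i\cap R|=d|R|$, we have
\begin{equation}\label{ecover}
\#\{g:|gU_i\cap R|\ge d/2\}\le2|R|\qquad\text{for every }R\subseteq G.
\end{equation}

A {\it pattern} is a pair $\go=(i,K)$ with $K\subseteq U_i$; we say that it has
$d-|K|$ holes. It {\it occurs at} $g$ if $A\cap gU_i=gK$, and the window
$(i,g)$ is then an {\it occurrence} of $\go$. This has probability
$\pi_\go=p^{|K|}q^{d-|K|}$, and we put $\gl_\go=N\pi_\go$. Every window is an
occurrence of exactly one pattern. A pattern is {\it present} if it occurs
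somewhere and {\it absent} otherwise, so all the $U_i$ are shattered exactly
when all patterns are present. When $r=1$ we omit the index $i$. The {\it
stabilizer} of $U$ is the subgroup $\{x:xU=U\}$.

The aim of this section is the following bound, which applies to arbitrary
sets.

\begin{theorem}\label{T4}
{\rm(i)} Let $p=1/2$, suppose that $\gl:=N2^{-d}$ lies in $[d/10,10d]$, and put
$\mu=2^de^{-\gl}$. If no $U_i$ is a left translate of another, and all their
stabilizers have order at most $h$, then
\begin{equation*}
\P(U_1,\dots,U_r\text{ are shattered})
\le\exp\bigl(-(1-d^{-3})r\mu/h\bigr)+\exp(-N^{1/4}).
\end{equation*}
{\rm(ii)} Let $p<1/2$. Fix an integer $j\ge3$ and $0<\eta<1/3$, and suppose
that $\gl:=Np^d\rho^j\le(j-2-3\eta)\ln d$. Put $s=\ceil{d^\eta}$ and
$\sigma(U)=\#\{x\in G:|xU\setminus U|<s\}$. Then, for every $d$-set $U$,
\begin{equation*}
\P(U\text{ is shattered})
\le\exp\bigl(-cd^{2+2\eta}/\sigma(U)\bigr)+\exp(-d^{2+\eta/3}).
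\end{equation*}
\end{theorem}

We use two standard inequalities. Let $I_v$ be indicators indexed by the
vertices of a finite graph, such that subfamilies indexed by disjoint sets with
no edge between them are independent. Janson's version \cite{janson} of Suen's
inequality states that
\begin{equation}\label{esuen}
\P\Bigl(\sum_vI_v=0\Bigr)\le\exp\Bigl(-\sum_v\E I_v+\Delta e^{2\beta}\Bigr),
\end{equation}
where $\Delta$ is the sum of $\E I_vI_w$ over the edges $vw$, and
$\beta=\max_v\sum_{w\sim v}\E I_w$.

McDiarmid's inequality \cite{mcd} states that
$\P(f\ge\E f+t)\le\exp(-2t^2/(NL^2))$ if changing one site changes $f=f(A)$ by
at most $L$. In particular,
\begin{equation}\label{emcd}
\P\bigl(f\ge\E f+\tfrac12N^{2/3}\bigr)\le\exp(-N^{0.3})
\qquad\text{if }L=d^{O(1)}.
\end{equation}

For each pattern $\go$, choose by some fixed rule a maximal family
$T_\go=T_\go(A)$ of pairwise disjoint occurrences of $\go$. Let $D_\go$ be the
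union of their supports, and let $A^\go$ be obtained from $A$ by resampling the
sites of $D_\go$ independently. The first lemma adapts the size-bias method for
lower tails \cite{gg,cgj}. In place of an exact coupling it uses the domination
\eqref{edom}, a simple relative of the bounds of Haeupler, Saha and Srinivasan
\cite{hss} for resampling algorithms.

\begin{lemma}\label{Lres}
Let $\cP$ be a set of patterns, all with $\gl_\go=\gl$, and let $Y=Y(A)$ be the
number of absent patterns in $\cP$. Let $a\ge1$ and $L>0$. Suppose that for all
$A$ outside an event $\cE$,
\begin{equation*}
\sum_{\go\in\cP}\P\bigl(\go\text{ is absent from }A^\go,\
Y(A^\go)\le Y(A)+a\bigm| A\bigr)\ge L .
\end{equation*}
Then $\P(Y=0)\le\exp(-Le^{-\gl}/a)+\P(\cE)$.
\end{lemma}

\begin{proof}
Let $T$ be a fixed family of disjoint windows. Resampling their supports gives
a set that has the law of $A$ and is independent of the old values on these
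supports. Summing over the possible values $T$ of $T_\go$, we get for every
$B\subseteq G$
\begin{equation}\label{edom}
\P(A^\go=B)\le\sum_T\pi_\go^{|T|}\,\P(A=B)\le(1+\pi_\go)^N\P(A=B)
\le e^\gl\,\P(A=B).
\end{equation}
Let $F(z)=\E z^Y$. For $0<z\le1$, \eqref{edom} and the assumption give
\begin{align*}
F'(z)&=\sum_{\go\in\cP}\E\bigl[z^{Y-1};\ \go\text{ absent from }A\bigr]
\ge e^{-\gl}\sum_{\go\in\cP}
\E\bigl[z^{Y(A^\go)-1};\ \go\text{ absent from }A^\go\bigr]\\
&\ge Le^{-\gl}z^{a-1}\bigl(F(z)-\P(\cE)\bigr).
\end{align*}
Hence $(F(z)-\P(\cE))\exp(-Le^{-\gl}z^a/a)$ is nondecreasing on $[0,1]$, and we
compare its values at $0$ and $1$.
\end{proof}

\begin{lemma}\label{Lkill}
Fix $A$ and $\go=(i,K)$. Suppose that there is no $g$ such that $A\cap gU_i$
differs from $gK$ in at most $\ell$ sites and $1\le|gU_i\cap D_\go|\le\ell$.
Then $\go$ is present in $A^\go$ with probability at most $|T_\go|d^2q^\ell$.
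\end{lemma}

\begin{proof}
An occurrence of $\go$ in $A^\go$ must meet $D_\go$, since $T_\go$ is maximal.
By the assumption it then has more than $\ell$ sites in $D_\go$. There are at
most $|T_\go|d^2$ such windows, and each becomes an occurrence with probability
at most $q^\ell$.
\end{proof}

Consider now the setting of part (i), where $2^d=N^{1-o(1)}$. We shall show
that resampling usually destroys only the patterns that it has to. Call $(i,K)$
and $(i,xK)$ {\it twins} if $xU_i=U_i$; a pattern has at most $h$ twins, itself
included. A pattern $\go$ {\it threatens} a present pattern $\go'$ if they are
not twins and every occurrence of $\go'$ meets an occurrence of $\go$. A window
$(i,g)$ is {\it repetitive} if it meets a window $(i,g')$, with $g'\ne g$, such
that $1_A(gu)=1_A(g'u)$ for all but at most $2\ell$ elements $u\in U_i$.

\begin{lemma}\label{Lhalf}
In the setting of Theorem~\ref{T4}{\rm(i)}, with probability at least
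$1-\exp(-N^{1/4})$ there are at most $N^{2/3}$ repetitive windows and at most
$N^{0.97}$ threatened patterns.
\end{lemma}

\begin{proof}
Fix $g\ne g'$. The pairs $(gu,g'u)$, $u\in U_i$, are $d$ arcs of a permutation
of $G$ without fixed points. Deleting one arc from each cycle leaves a forest
with at least $d/2$ edges. On the edges of a forest, the events that $1_A$
agrees at the two ends are independent, each of probability $1/2$. Thus a given
window is repetitive with probability at most
\begin{equation}\label{erep}
d^2(2d)^{2\ell}2^{-d/2}=N^{-1/2+o(1)} .
\end{equation}

Call $(i,K)$ {\it periodic} if there is $x\ne1$ such that all but at most
$2\ell$ elements $u\in U_i$ satisfy both $xu\in U_i$ and $1_K(xu)=1_K(u)$.
Every occurrence of a periodic pattern is repetitive (take $g'=gx$). So, by
\eqref{erep}, there are at most $N^{1/2+o(1)}$ periodic patterns.

Let $\go'=(i',K')$ be nonperiodic, and let $\go=(i,K)$ not be its twin. Let
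$I_g$ indicate that $\go'$ occurs at $g$ and that this occurrence meets no
occurrence of $\go$. We claim that
\begin{equation}\label{efree}
\E I_g\ge2^{-d}/3 .
\end{equation}
By translation we may take $g=1$ and condition on $A\cap U_{i'}=K'$. Then $\go$
occurs at $y$ with probability either $0$ or $2^{-n(y)}$, where
$n(y)=|yU_i\setminus U_{i'}|$. Consider only those $y$ for which this
probability is positive. None has $n(y)=0$, since then $i=i'$ and the two
patterns would be twins. At most one has $n(y)\le\ell$. Indeed, if $y\ne y'$
both did, then at least $d-2\ell$ elements $u\in U_i$ would satisfy
$yu,y'u\in U_{i'}$ and $1_{K'}(yu)=1_K(u)=1_{K'}(y'u)$, making $\go'$ periodic
with $x=y'y^{-1}$. Hence an occurrence of $\go$ meets $U_{i'}$ with conditional
probability at most $1/2+d^22^{-\ell}\le2/3$, which proves \eqref{efree}.

The indicator $I_g$ depends only on the sites of the windows that meet
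$(i',g)$. Joining $g$ and $g'$ when these sets of sites intersect gives a graph
with degrees $d^{O(1)}$, to which \eqref{esuen} applies. Since $\go'$ is not
periodic, it can occur at both $g$ and $g'\ne g$ only if
$|g'U_{i'}\setminus gU_{i'}|>2\ell$. Consequently
$\Delta\le d^{O(1)}\gl2^{-2\ell}=o(1)$, and also $\beta=o(1)$.

Now prescribe an occurrence of $\go'$ and an occurrence of $\go$ that meets it.
All but $d^{O(1)}$ of the $I_g$ depend only on sites outside these two windows,
and they all vanish if $\go$ threatens $\go'$. By \eqref{esuen} and
\eqref{efree}, this has conditional probability at most $2e^{-\gl/3}$. Summing
over the two windows and over $\go$, we find that $\go'$ is threatened with
probability at most $2rd^2\gl e^{-\gl/3}$. Since
$e^{-\gl/3}\le e^{-d/30}\le N^{-0.045}$, the expected number of threatened
patterns, periodic ones included, is at most $N^{0.96}$.

Changing a site $v$ can change whether a window is repetitive only if it meets
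a window containing $v$. It can change whether a pattern is threatened only if
that pattern has an occurrence, before or after the change, that meets a window
containing $v$. Thus \eqref{emcd} applies to both counts, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}{\rm(i)}]
Let $\cP$ consist of all $r2^d$ patterns, and let $A$ be as in
Lemma~\ref{Lhalf}. At most $rN/d^5=O(2^d/d^4)$ patterns have more than $d^5$
occurrences. At most $N^{2/3}$ patterns have a repetitive occurrence. A present
pattern is threatened by at most $rd^2$ patterns, so at most $rd^2N^{0.97}$
patterns threaten another.

Let $\go$ be one of the remaining $(1-O(d^{-4}))r2^d$ patterns. A window as in
Lemma~\ref{Lkill} would make a member of $T_\go$ repetitive, so $\go$ is absent
from $A^\go$ with probability at least $1-d^72^{-\ell}$. Moreover, only twins
of $\go$ can be present in $A$ and absent from $A^\go$. Thus Lemma~\ref{Lres}
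applies with $a=h$ and $L=(1-d^{-3})r2^d$.
\end{proof}

We turn to part (ii). As in \cite{rs}, we look only at patterns with a fixed
number of holes: let $\cP$ consist of the $\binom dj$ patterns with $j$ holes.
Call a window {\it marked} if it is an occurrence of a pattern in $\cP$. A
marked window $g$ is {\it crowded} if it meets a window $g'$, its {\it
witness}, that contains at most $2\ell$ holes and satisfies
$|g'U\setminus gU|\ge s$.

\begin{lemma}\label{Lcrowd}
In the setting of Theorem~\ref{T4}{\rm(ii)}, with probability at least
$1-\exp(-d^{2+\eta/3})$ all but $o(d^3)$ patterns $\go\in\cP$ have no crowded
occurrence and satisfy $|T_\go|<2s$.
\end{lemma}

\begin{proof}
Let $b=\ceil{d^{2-\eta/2}}$. A given set of $s$ sites contains at most $2\ell$
holes with probability at most $s^{2\ell}p^{s-2\ell}\le p^{s/2}$.

Start with $R=\emptyset$. As long as some crowded $g$ has
$|gU\setminus R|\ge s$, choose one, together with a witness $g'$. If $gU$ and
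$g'U$ both avoid $R$, add both to $R$; otherwise add only $gU$. We bound the
probability that $b$ steps are made by summing over the possible sequences of
choices.

In a step of the first kind, $g$ is marked and $s$ specified sites of
$g'U\setminus gU$ contain at most $2\ell$ holes. The sum of these probabilities
over $(g,g')$ is at most $\binom dj\gl d^2p^{s/2}$. In a step of the second
kind there are at most $d^3|R|\le2bd^4$ choices of $g$, and $s$ specified sites
of $gU\setminus R$ contain at most $2\ell$ holes. Different steps involve
disjoint sets of sites. Hence $b$ steps are made with probability at most
$(d^{O(1)}p^{s/2})^b\le p^{sb/3}$. If the process stops earlier, then every
crowded window has at least $d/2$ sites in $R$, and by \eqref{ecover} there are
at most $4bd$ crowded windows.

Start again with $R=\emptyset$. As long as some pattern in $\cP$ has $s$
disjoint occurrences that avoid $R$, add the supports of $s$ such occurrences
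to $R$. This process makes $b$ steps with probability at most
$(d^j\gl^s/s!)^b\le e^{-sb}$.

Suppose that it stops earlier, so that $|R|\le bsd$. Let $\go\in\cP$ have
$|T_\go|\ge2s$ and no crowded occurrence. At least $s$ occurrences of $\go$
meet $R$, which is a union of supports of marked windows. As they are not
crowded, each of them has more than $d-s\ge d/2$ sites in $R$. By
\eqref{ecover} there are at most $2|R|/s\le2bd$ such patterns $\go$.

The lemma follows, since $6bd=o(d^3)$ and $sb\ge d^{2+\eta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}{\rm(ii)}]
Let $A$ and $\go$ be as in Lemma~\ref{Lcrowd}. A window as in Lemma~\ref{Lkill}
would contain at most $\ell+j\le2\ell$ holes, and it would be a witness for a
member of $T_\go$. Hence $\go$ is absent from $A^\go$ with probability at least
$1-2sd^2q^\ell=1-o(1)$.

A marked window $g'$ that meets $g\in T_\go$ satisfies
$|g^{-1}g'U\setminus U|<s$. So at most $2s\sigma(U)$ marked windows meet
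$D_\go$, and resampling destroys at most that many patterns of $\cP$. We apply
Lemma~\ref{Lres} with $a=2s\sigma(U)$ and $L=\frac12\binom dj$, and note that
$Le^{-\gl}\ge cd^{2+3\eta}$.
\end{proof}

\section{Planting}\label{Splant}

For lower bounds we are free to use sets without structure. Call the list
$U_1,\dots,U_r$ {\it thin} if the supports of any two distinct windows share at
most two sites. (Two cannot be replaced by one in $\mathbb F_2^n$.) The sets in
a thin list have trivial stabilizers, and none is a left translate of another.

\begin{theorem}\label{T5}
Let $U_1,\dots,U_r$ be thin. Let $\cP$ be a set of patterns such that
$1\le\gl_\go\le d^7$ for all $\go\in\cP$ and
$\sum_{\go\in\cP}e^{-\gl_\go}\le d^3$. Then
\begin{equation*}
\P(\text{all patterns in $\cP$ are present})
\ge(1-o(1))\prod_{\go\in\cP}\bigl(1-e^{-\gl_\go}\bigr).
\end{equation*}
\end{theorem}

We first check that almost all lists are thin.

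\begin{lemma}\label{Lthin}
A list of $r$ independent uniformly random $d$-subsets of $G$ is thin with
probability $1-O(d^4/N)$.
\end{lemma}

\begin{proof}
Choose the $rd$ elements independently and uniformly; they are distinct with
probability $1-O(d^2/N)$. If they are distinct and the list is not thin, then
$|xU_i\cap U_k|\ge3$ for some $i$, $k$ and $x\ne1$. Among three of the
corresponding pairs $(u,xu)$ there are two, say $(u,v)$ and $(u',v')$, that are
not reverses of each other. Then $vu^{-1}=v'u'^{-1}$, and one of the chosen
elements appears exactly once in this relation. There are $O(d^4)$ such
relations, each of probability $1/N$.
\end{proof}

Suppose that the list is thin, and select at most one pattern $\go$ for each
$i$, with $\gl_\go\le d^7$. Two distinct windows are occurrences of selected
patterns $\go,\go'$ with probability at most $\pi_\go\pi_{\go'}p^{-2}$. Thus
$\Delta$ and $\beta$ are $o(1)$ in \eqref{esuen}, and
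\begin{equation}\label{eabs}
\P(\text{no selected pattern occurs})\le(1+o(1))\prod_\go e^{-\gl_\go}.
\end{equation}
This remains true if $d^{O(1)}$ given windows are disregarded.

For $S\subseteq\cP$, let $\cA_S$ be the event that all patterns in $S$ are
present.

\begin{lemma}\label{Lplant}
Under the assumptions of Theorem~\ref{T5}, for $S\subseteq\cP$ and
$\go\in\cP\setminus S$,
\begin{equation*}
\P(\cA_S,\ \go\text{ is absent})
\le(1+N^{-1/4})e^{-\gl_\go}\P(\cA_S)+\exp(-N^{1/4}).
\end{equation*}
\end{lemma}

\begin{proof}
Write $\go=(i,K)$ and $\pi=\pi_\go\le d^7/N$. Note that
$|\cP|\le\sum_{\go'\in\cP}\gl_{\go'}\le rN$.

Call a pattern {\it robust} if it has two occurrences such that no window meets
both. We apply \eqref{eabs} once directly, and once after prescribing one
occurrence and disregarding the windows near it. This shows that $\go'\in\cP$
fails to be robust with probability at most $2(1+\gl_{\go'})e^{-\gl_{\go'}}$.
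So the expected number of nonrobust patterns in $\cP$ is $d^{O(1)}$.

Call $(i,g)$ a {\it near miss} if $A\cap gU_i$ differs from $gK$ in at most two
sites. The expected number of near misses is $O(d^2\gl_\go)$. Let $\cE$ be the
event that there are more than $N^{2/3}$ nonrobust patterns in $\cP$ or more
than $N^{2/3}$ near misses. By \eqref{emcd}, $\P(\cE)\le\exp(-N^{1/4})$.

Let $T$ contain each window $(i,g)$, $g\in G$, with probability $\pi$,
independently of each other and of $A$. If the members of $T$ are disjoint, let
$A_T$ be obtained from $A$ by overwriting their supports so that they all
become occurrences of $\go$. Say that the planting {\it succeeds} if the
members of $T$ are disjoint, $|T|\le\sqrt N$, $A_T\in\cA_S$, and $T$ is exactly
the set of occurrences of $\go$ in $A_T$.

A successful outcome $A_T=B$ determines the value $T_0$ of $T$. Let $D$ be the
union of the supports in $T_0$. The outcome then has probability
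\begin{equation*}
\pi^{|T_0|}(1-\pi)^{N-|T_0|}\,\P(A\setminus D=B\setminus D)
=(1-\pi)^{N-|T_0|}\,\P(A=B).
\end{equation*}
Summing over $B\in\cA_S$, we get
\begin{equation}\label{esucc}
\P(\text{success})\le e^{-\gl_\go+\pi\sqrt N}\,\P(\cA_S).
\end{equation}

Conversely, fix $A\in\cA_S\setminus\cE$ in which $\go$ is absent. Consider the
following events.
\begin{enumerate}
\item[(a)] $|T|>\sqrt N$. This has probability at most $d^7/\sqrt N$.
\item[(b)] Some window meets two members of $T$. This has probability at most
$Nrd^4\pi^2$.
\item[(c)] Some near miss meets a member of $T$. This has probability at most
$N^{2/3}d^2\pi$.
\item[(d)] All occurrences of some pattern in $S$ meet members of $T$. Treating
nonrobust and robust patterns separately, we see that this has probability at
most $N^{2/3}d^2\pi+rN(d^2\pi)^2$.
\end{enumerate}
With probability at least $1-N^{-1/3+o(1)}$ none of them happens. In that case
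the members of $T$ are disjoint and $A_T\in\cA_S$. By (b) and thinness, a
window outside $T$ is changed in at most two sites. So an occurrence of $\go$
in $A_T$ that is not in $T$ is a near miss in $A$. By (c) it was not changed at
all, which is impossible because $\go$ is absent from $A$.

Thus the planting succeeds with conditional probability at least
$1-N^{-1/3+o(1)}$, and comparison with \eqref{esucc} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Adding the patterns one at a time and using Lemma~\ref{Lplant}, we obtain
\begin{equation*}
\P(\cA_\cP)\ge\prod_{\go\in\cP}\bigl(1-(1+N^{-1/4})e^{-\gl_\go}\bigr)
-rN\exp(-N^{1/4}).
\end{equation*}
The product equals $(1-O(d^3N^{-1/4}))\prod_\go(1-e^{-\gl_\go})$. The last term
is negligible, since $\prod_\go(1-e^{-\gl_\go})\ge e^{-2d^3}$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{ST1}

We begin with a heuristic derivation of \eqref{ex}. A pattern with $j$ holes
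has on average $\gl_j:=Np^d\rho^j$ occurrences. If the numbers of occurrences
were independent Poisson variables, a given $d$-set would be shattered with
probability about $\exp(-\sum_j\binom dje^{-\gl_j})$. There are
$e^{\Theta(d^2)}$ sets to choose from, so the threshold should be where the sum
is of order $d^2$. For $p=1/2$ this means $N2^{-d}\sim\ln N$. For $p<1/2$ it
requires roughly $\gl_j\ge(j-2)\ln d$ for every $j$, that is,
$Np^d\ge c_p\ln d$.

For the proof we may assume $\eps\le1$. Put $d_-=\floor{x_N-\eps}$ and
$d_+=\floor{x_N+\eps}+1$. Subsets of shattered sets are shattered, so it
suffices to show that whp some $d_-$-set is shattered and no $d_+$-set is.

\medskip\noindent{\it The case $p=1/2$.}
Here $\gl=N2^{-d}=2^{x_N-d}\ln N$, which lies in $[d/10,10d]$ for $d=d_\pm$.

For $d=d_-$ we have $\mu=2^de^{-\gl}\le N^{1-2^\eps}$. Fix $r\ge1/(2^\eps-1)$
and take a thin list $U_1,\dots,U_r$. If none of these sets is shattered, then
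each has an absent pattern. By \eqref{eabs} this has probability at most
$(1+o(1))\mu^r=O(1/N)$.

For $d=d_+$ we have $\mu\ge N^{1-2^{-\eps}}/\ln N\ge d^3$. A $d$-set whose
stabilizer has order $h\le d$ is a union of $d/h$ cosets of a subgroup with at
most $\log_2h$ generators. There are at most
$N^{\log_2h+d/h}=\exp(O(d^2\ln d)/h)$ such sets. By Theorem~\ref{T4}(i), some
$d$-set is shattered with probability at most
\begin{equation*}
\sum_{h=1}^d\exp\bigl(-d^3/(4h)\bigr)+N^d\exp(-N^{1/4})=O(1/N).
\end{equation*}

\medskip\noindent{\it The case $p<1/2$.}
Now $Np^d=p^{d-x_N}c_p\ln\ln N$ and $\ln\ln N=\ln d+O(1)$. Hence there is a
constant $0<\gamma<\min(1,c_p)$ such that
\begin{align}
Np^d&\le(1-\gamma)c_p\ln d&&\text{for }d=d_+,\label{eplus}\\
(1+\gamma)c_p\ln d\le Np^d&=O(\ln d)&&\text{for }d=d_-.\label{eminus}
\end{align}

Let first $d=d_+$. Let $j$ attain the maximum in \eqref{ex}, and take
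$\eta=\gamma/3$. By \eqref{eplus}, Theorem~\ref{T4}(ii) applies. Its bound is
weaker when $\sigma(U)$ is large, but there are then correspondingly fewer
sets. Note that $1\le\sigma(U)\le2d$, by \eqref{ecover}.

\begin{lemma}\label{Lcount}
For $1\le\sigma\le2d$, the number of $d$-sets $U$ with $\sigma(U)=\sigma$ is at
most $\exp(O(d^{2+\eta}/\sigma))$.
\end{lemma}

The proof is given at the end of the section. It follows that some $d$-set is
shattered with probability at most
\begin{equation*}
\sum_{\sigma=1}^{2d}\exp\Bigl(\frac{O(d^{2+\eta})-cd^{2+2\eta}}{\sigma}\Bigr)
+N^d\exp(-d^{2+\eta/3})=O(1/N).
\end{equation*}

Let next $d=d_-$. Call a pattern {\it rare} if $\gl_\go\le d^7$ and {\it
common} otherwise. A greedy choice gives at least $N/d^2$ disjoint translates
of any $d$-set, so a common pattern is absent with probability at most
$e^{-d^5}$. Summing over the at most $(2N)^d$ choices of a set and a pattern,
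\begin{equation}\label{ecommon}
\P(\text{some $d$-set has an absent common pattern})=O(1/N).
\end{equation}

It remains to find a set whose rare patterns are all present. A rare pattern
has at most $J=O(\ln d)$ holes, so a set has at most $(d+1)^J=N^{o(1)}$ rare
patterns. By \eqref{eminus}, $\gl_j\ge(1+\gamma)(j-2)\ln d$ for $j\ge3$, and
$\gl_j\ge\gamma\ln d$ for all $j$. Thus $\binom dje^{-\gl_j}\le d^{2-\gamma}/j!$
for every $j$. For the rare patterns of one set we therefore have
\begin{equation}\label{eQ}
\sum_\go e^{-\gl_\go}\le3d^{2-\gamma},\qquad
Q:=\prod_\go(1-e^{-\gl_\go})\ge\exp(-6d^{2-\gamma}).
\end{equation}

Put $\tau=\ceil{d^{1-\gamma/2}}$. Let $\cU$ be a maximal family of thin
$d$-sets such that $|gU\cap U'|<\tau$ for all distinct $U,U'\in\cU$ and all
$g\in G$. One member excludes a proportion at most $N(d^2/N)^\tau$ of all
$d$-sets. So Lemma~\ref{Lthin} gives $|\cU|\ge N^{\tau/2}$, and
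$|\cU|Q\to\infty$ by \eqref{eQ}.

\begin{lemma}\label{Lpair}
Uniformly for distinct $U,U'\in\cU$, the probability that all rare patterns of
both sets are present is at most $(1+o(1))Q^2$.
\end{lemma}

This proof is also deferred. Let $Z$ be the number of sets in $\cU$ whose rare
patterns are all present. Theorem~\ref{T5} gives
$\E Z\ge(1-o(1))|\cU|Q\to\infty$, and Lemma~\ref{Lpair} gives
$\E Z(Z-1)\le(1+o(1))(\E Z)^2$. By Chebyshev's inequality, whp $Z>0$. Together
with \eqref{ecommon}, this proves the theorem for independent sampling.

\medskip\noindent{\it Sets of a given size.}
Since $\P(|A|=m)=\Theta(N^{-1/2})$, every event of probability $O(1/N)$ above
still has probability $o(1)$ given $|A|=m$. Only the statement $Z>0$ needs a
further argument.

Obtain $A'$ from $A$ by adding or deleting uniformly chosen elements until the
size is $m$. Then $A'$ is a uniformly random $m$-set. Whp $Z(A)>0$ and
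$\bigl||A|-m\bigr|\le N^{2/3}$. Given such an $A$, each site is changed with
probability $O(N^{-1/3})$. Choose a set counted by $Z(A)$ and one occurrence of
each of its rare patterns. These occurrences cover $N^{o(1)}$ sites, so whp
none of them is changed, and $Z(A')>0$.

\medskip
Theorem~\ref{T1} is now reduced to the two deferred lemmas. In the first we
describe $U$ by a spanning forest whose edges use few group elements. This idea
is taken from Conlon, Fox, Pham and Yepremyan \cite{cfpy}, who use it to count
sets with small $|UU^{-1}|$.

\begin{proof}[Proof of Lemma~\ref{Lcount}]
Let $X=\{x:|xU\setminus U|<s\}$, so that $|X|=\sigma$. Call $u\in U$ {\it good}
if $xu\in U$ for at least $\sigma/2$ elements $x\in X$. Fewer than $\sigma s$
pairs $(x,u)\in X\times U$ have $xu\notin U$, so at most $2s$ elements of $U$
are not good.

Given $x_1,\dots,x_t\in X$, form a graph on $U$ by joining $u$ to $x_ku$
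whenever $x_ku\in U$. Call a component {\it small} if it has fewer than
$\sigma/4$ vertices, and let $n_t$ be the number of small components. This
number does not increase with $t$.

If $x_{t+1}$ is uniform in $X$, then each small component containing a good
vertex is joined to another component with probability at least $1/4$. If $k$
small components are joined to others, then the number of small components
drops by at least $k/2$. So, as long as $n_t>2s$, we can choose $x_{t+1}$ with
$n_{t+1}-2s\le\frac78(n_t-2s)$. For $t=\ceil{8\ln d}$ we thus reach $n_t\le2s$,
and there are at most $4d/\sigma+2s$ components in all.

List $U$ so that every element is either the first in its component or of the
form $x_k^{\pm1}u$ with $u$ listed earlier. The number of such lists is at most
\begin{equation*}
N^{t+4d/\sigma+2s}\,2^d(2td)^d=\exp\bigl(O(d^2/\sigma+ds)\bigr).
\end{equation*}
Finally, $ds\le2d^2s/\sigma$.
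\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lpair}]
Consider the list $U,U'$, and let $M=N^{o(1)}$ be the sum of $\gl_\go$ over the
rare patterns of both sets. An {\it item} is a window together with a rare
pattern of the same set, and it {\it holds} if the pattern occurs there. We
consider only sets of items on distinct windows, and we make them into graphs
by joining items whose windows meet.

Let $w_t$ be the expected number of sets of $t$ items, with no isolated vertex,
all of which hold. We claim that
\begin{equation}\label{ew}
w_t\le N^{-t/5},\qquad 2\le t\le\tau+1 .
\end{equation}
The number of connected sets of $k$ items, $2\le k\le\tau+1$, is at most
$N^{1+o(k)}$, where $o(k)/k\to0$ uniformly. Such a set covers at least
$\max(2,k/2)(d-\tau)$ sites. For $k=2$ this follows from the choice of $\cU$.
For $k\ge3$ it holds because $\ceil{k/2}$ of the windows belong to the same
thin set. If all the items hold, then at most $kJ$ of these sites are holes.

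Since $p^d=N^{-1+o(1)}$ and $\tau,J=o(d)$, the expected number of connected
sets of $k$ items that hold is at most
\begin{equation*}
N^{1-\max(2,k/2)+o(k)}\le N^{-k/4+o(k)}.
\end{equation*}
Different components involve disjoint sites, and there are at most $2^t$ ways
to choose their sizes. This proves \eqref{ew}.

Among the items that hold, let $O_1$ be the isolated ones and $O_2$ the others.
If $|O_2|\ge\tau$, then $O_2$ contains a set of $\tau$ or $\tau+1$ items with
no isolated vertex (take whole components and a connected part of one more).
Hence, by \eqref{ew} and \eqref{eQ},
\begin{equation}\label{eO2}
\P(|O_2|\ge\tau)\le2N^{-\tau/5}=o(Q^2).
\end{equation}

Now fix possible values $S_1,S_2$ of $O_1,O_2$, with $|S_1|=n$ and
$|S_2|=t<\tau$, and put $\delta=N^{-1/2}$. Each of the $2N$ windows is an
occurrence of a rare pattern with probability $M/(2N)$. Two distinct windows
both are with probability at most $(M/(2N))^2p^{-\tau}$. Apply \eqref{esuen} to
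the windows that meet no member of $S_1\cup S_2$. At most $2d^2(n+t)$ windows
are left out, and $\Delta,\beta\le N^{-1+o(1)}$. Therefore
\begin{equation}\label{eS}
\P(O_1=S_1,\ O_2=S_2)\le\P(S_2\text{ holds})\,e^{-M+(t+1)\delta}
\prod_{S_1}(\pi_\go e^\delta),
\end{equation}
where the product has one factor for each item of $S_1$, and $\go$ is the
pattern of that item.

If all rare patterns are present, then $S_1$ contains an item for each rare
pattern that is not represented in $S_2$. Since $e^x\le2(e^x-1)$ for $x\ge1$,
the sum of the products in \eqref{eS} over all such $S_1$ is at most
\begin{equation*}
2^t\prod_\go\bigl(\exp(\gl_\go e^\delta)-1\bigr)
\le2^te^{2M(e^\delta-1)}\prod_\go(e^{\gl_\go}-1)
=(1+o(1))\,2^te^MQ^2 .
\end{equation*}
Here $\go$ runs over the rare patterns of both sets, and we used that
$\ln(e^x-1)$ has derivative at most $2$ for $x\ge1$. Summing over $S_2$ and
adding \eqref{eO2}, we bound the probability in the lemma by
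\begin{equation*}
(1+o(1))Q^2\Bigl(1+\sum_{2\le t<\tau}(2e^\delta)^tw_t\Bigr)+o(Q^2)
=(1+o(1))Q^2 .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{ST3}

Left translates of a shattered set are shattered, so we count {\it classes} of
$d$-sets under left translation. There are about $n:=N^{-1}\binom Nd$ classes,
and with $\gl=N2^{-d}$ and $\mu=2^de^{-\gl}$ we have $\nu_d=ne^{-\mu}$. We
shall show that the number of shattered classes is asymptotically Poisson with
this mean. It is enough to consider an arbitrary sequence $d=d(N)\ge2$, and we
may pass to subsequences.

If $d\le x_N-1$, then $\gl\ge2\ln N$, so $\mu\le1$ and $\nu_d\to\infty$. If
$d\ge x_N+1$, then $\mu\ge2^dN^{-1/2}\ge dN^{0.4}$, so $\nu_d\to0$. In both
cases the result follows from Theorem~\ref{T1}. We may thus assume that
$|d-x_N|<1$, and that $\nu_d\to\nu\in[0,\infty]$. Then $\gl\in[d/10,10d]$,
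$d\le\log_2N$ and $\ln n=O(d^2)$.

Let $Z$ be the number of shattered classes of sets with trivial stabilizer.
There are at most $n$ classes of such sets. By Lemma~\ref{Lthin}, for each
fixed $r$ there are $(1-o(1))n^r$ ordered $r$-tuples of them that are
represented by thin lists.

Suppose first that $\nu>0$. Then $\mu=O(d^2)$, and
$(1-e^{-\gl})^{2^d}=e^{-\mu+o(1)}$. Theorem~\ref{T4}(i) with $h=1$ and
Theorem~\ref{T5} give matching upper and lower bounds for the factorial
moments:
\begin{equation*}
\E Z(Z-1)\cdots(Z-r+1)=(1+o(1))\,n^re^{-r\mu}=(1+o(1))\,\nu_d^r .
\end{equation*}
If $\nu=\infty$, then whp $Z>0$ by Chebyshev's inequality, as required. If
$0<\nu<\infty$, then $Z$ converges to a Poisson variable with mean $\nu$, by
the method of moments, and so $\P(Z=0)\to e^{-\nu}$.

Whenever $\nu<\infty$ we have
\begin{equation}\label{elast}
e^{-(1-d^{-3})\mu}=(\nu_d/n)^{1-d^{-3}}=(\nu+o(1))/n .
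\end{equation}
In particular, if $\nu=0$, then Theorem~\ref{T4}(i) gives $\E Z\to0$, and again
$\P(Z=0)\to e^{-\nu}$.

It remains to show that, for $\nu<\infty$, whp no set with a nontrivial
stabilizer is shattered. Let $a_h$ be the number of subgroups of order $h$. A
$d$-set whose stabilizer has order $h$ is a union of $d/h$ cosets of that
stabilizer, and its class has $N/h$ members. Since
$\binom{N/h}{d/h}^h\le\binom Nd=Nn$, the number of such classes is at most
$a_h(h/N)(Nn)^{1/h}$. By Theorem~\ref{T4}(i) and \eqref{elast}, the expected
number of shattered classes with $h\ge2$ is at most
\begin{equation*}
\sum_{h=2}^d a_h\frac hN\bigl((\nu+1)N\bigr)^{1/h}+N^d\exp(-N^{1/4})
=O\Bigl(\frac d{\sqrt N}\sum_{h=2}^da_h\Bigr)+o(1).
\end{equation*}
This tends to $0$ by the assumption on the groups. Hence
$\P(\VC(A)<d)=\P(Z=0)+o(1)\to e^{-\nu}$, and the theorem is proved. \qed

\end{document}
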